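\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Ka}{\mathcal{K}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Ma}{\mathcal{M}}
\newcommand{\Na}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GT}{\mathbb{T}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\TT}{\{\{T_1\}\}\cdots\{\{T_{d-1}\}\}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}

\title[Wiles' reciprocity law for higher local fields]
{A Short Proof of Wiles' Reciprocity Law for Higher Local Fields}
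\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fl\'orez expressed the Kummer pairing of a Lubin-Tate formal group over a
higher local field in terms of multidimensional $p$-adic differentiation,
generalizing formulas of Iwasawa, Wiles and Kolyvagin. We give a short,
direct proof of his theorem, with the same bounds. It uses no earlier
explicit formula for the pairing and no topology on Milnor $K$-groups. From
higher class field theory it needs only the functoriality and the
normalization of the reciprocity map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $p$ be an odd prime, $\zeta$ a primitive $p^n$th root of unity and
$L=\Qp(\zeta)$. Artin and Hasse \cite{AH} and Iwasawa \cite{Iwasawa}
computed the $p^n$th Hilbert symbol of $L$:
\[
(u,\zeta)=\zeta^{-\Tr_{L/\Qp}(\log u)/p^n},\qquad
(a,u)=\zeta^{\Tr_{L/\Qp}(\zeta\, a^{-1}g'(\zeta-1)\log u)/p^n}.
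\]
Here $u$ is sufficiently close to $1$, and $a=g(\zeta-1)$ with
$g\in\mathbb{Z}_p[[X]]^*$. Wiles \cite{Wiles} obtained a formula of this
kind for Lubin-Tate groups, and Kolyvagin \cite{Koly} for formal groups of
finite height (cf.\ \cite{BL} for a survey). Over higher local fields there
are related laws of Kurihara \cite{Kurihara} for the multiplicative group,
and of Kato \cite{Kato99} and Fukaya \cite{Fukaya} for $p$-divisible groups.
The last two rest on the theory of $p$-adic periods.

The extension of Wiles' law to higher local fields that we prove here is due
to Fl\'orez \cite[\S4]{Florez2}. His proof starts from the main theorem of
\cite{Florez1}. That paper establishes continuity of the pairing in the
Parshin topology, represents the pairing by duality, and shows that the
representing map comes from a derivation. In \cite{Florez2} the derivation
is identified by a computation on topological generators. It is then brought
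down the Lubin-Tate tower one layer at a time, using generators of Milnor
$K$-groups in extensions of degree $p$ and several results of \cite{Koly}.

We keep the plan common to \cite{Iwasawa,Wiles,Koly,Florez2}: go high in the
tower, exploit the relation $(a,a)=0$, fix a constant by an Artin-Hasse
formula, and descend by the trace. But each step becomes a short identity,
and none of the tools listed in the preceding paragraph is needed.

\subsection{Description of the results}\label{results}

Let $K/\Qp$ be a finite extension, $p>2$, with ring of integers $C$,
uniformizer $\pi$ and residue field of order $q$. Let $F$ be the Lubin-Tate
group of a series $f$ attached to $\pi$. We write $\oplus$, $\ominus$ and
$[c]$, $c\in C$, for its operations, $l$ for its logarithm and $\kappa_m$ for
its $\pi^m$-torsion. Fix generators $e_m$ of $\kappa_m$ with
$f(e_{m+1})=e_m$. Put
\[
K_m=K(\kappa_m),\qquad K_\infty=\textstyle\bigcup_m K_m,\qquad \Ka=K\TT .
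\]
The letters $\La,\Ma,\Na$ denote finite extensions of $\Ka$ in a fixed
algebraic closure. We write $\OO_\Ma$ and $\mu_\Ma$ for the discrete
valuation ring of $\Ma$ and its maximal ideal, and we set
\[
\Ma_m=\Ma(\kappa_m),\qquad
K_d(\Ma)'=\textstyle\bigcap_t N_{\Ma_t/\Ma}K_d(\Ma_t).
\]
The generalized trace $\GT_{\Ma/K}$ is $\Tr_{\Ma/\Ka}$ followed by the map
$\Ka\to K$ that takes the constant term. For $\Ma\supset\Ka_m$ the Kummer
pairing is
\[
K_d(\Ma)\times F(\mu_\Ma)\to\kappa_m,\qquad
(\alpha,x)_{\Ma,m}=\Upsilon_\Ma(\alpha)(z)\ominus z,
\]
where $[\pi^m](z)=x$ and $\Upsilon_\Ma$ is Kato's reciprocity map on the
Milnor group $K_d(\Ma)$.

We prove the following (cf.\ Theorem \ref{main} and Proposition
\ref{explicit}).

\begin{theorem*}[Fl\'orez]
Let $\La\supset\Ka_n$. Choose $r$ maximal and $r'$ minimal with
$K_r\subset\La\cap K_\infty\subset K_{r'}$, and let
$s\geq\max\{r',\,n+r+\log_q e(\La/\Ka_r)\}$. Then, for all
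$\alpha\in K_d(\La_s)'$ and all $x\in F(\mu_\La)$,
\begin{equation}\label{law}
\big(N_{\La_s/\La}(\alpha),x\big)_{\La,n}
=\big[\,\GT_{\La_s/K}\big(QL_s(\alpha)\,l(x)\big)\big](e_n).
\end{equation}
In terms of a system of local uniformizers $T_1,\dots,T_{d-1},T_d$ of
$\La_s$, the homomorphism $QL_s$ is given by
\begin{equation}\label{jacobian}
QL_s\{a_1,\dots,a_d\}
=\frac{T_1\cdots T_{d-1}}
{\pi^s\,l'(e_s)\,\frac{\partial e_s}{\partial T_d}}\cdot
\frac{\det\big[\frac{\partial a_i}{\partial T_j}\big]}{a_1\cdots a_d}.
\end{equation}
\end{theorem*}

Our definition of $QL_s$ does not involve local uniformizers of $\La_s$. So
\eqref{law} holds even when $T_1,\dots,T_{d-1}$ are not part of such a
system, which can happen (Remark \ref{fierce}).

In Section \ref{derivatives} we characterize $QL_s$ by Cramer's rule. Its
compatibility with norms then follows, for any number of layers at once,
from the identity $\sum_{z\in\kappa_m}z^i\,\dd z=0$. In Section
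\ref{artinhasse} we obtain the Artin-Hasse formula from the substitution
$T_j\mapsto T_j^2$. In Section \ref{formulas} we apply $(a,a)=0$ to elements
so small that $\oplus$ may be replaced by $+$. This shows in one line that
the pairing factors through differential forms, and the theorem follows.
That line is modelled on the way Bloch and Kato \cite{BK} and Kurihara
\cite{Kurihara} map differential forms to Milnor $K$-groups.

\subsection{Notation and standard facts}

The valuation $v$ is normalized by $v(\pi)=1$, so that $v(e_1)=1/(q-1)<1$.
We write $D(\Na/\Ma)$ for the different and $\{T,a\}$ for
$\{T_1,\dots,T_{d-1},a\}$. We use the following standard results.

\begin{enumerate}
\item[(A)] \emph{Lubin-Tate theory} (\cite{LT}, \cite[Ch.~8]{Lang}). The
point $e_m$ is a root of an Eisenstein polynomial over $C$ of degree
$q^{m-1}(q-1)$, whose derivative at $e_m$ is a unit times
$\delta_m:=\pi^m/e_1$. Thus $\OO_{\Ka_m}=\OO_\Ka[e_m]$ and
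$D(\Ka_m/\Ka)=(\delta_m)$. We have $l'\in1+XC[[X]]$, and $l$ is a
valuation-preserving bijection of $\{x\in\Ma:v(x)>v(e_1)\}$ onto itself.
A uniformizer $\xi$ of $K$ is a norm from each layer of its own Lubin-Tate
tower. Under the Artin map $\theta_K$ it acts trivially on that tower and as
the Frobenius on $K^{nr}$, and these two fields generate $K^{ab}$. A unit
$u$ acts on $\kappa_m$ as $[u^{-1}]$.

\item[(B)] \emph{Norms on Milnor $K$-groups} (\cite[Ch.~IX]{FV}). They
satisfy the projection formula. If $\Na/\Ma$ is Galois, the image of
$N_{\Na/\Ma}(\beta)$ in $K_d(\Na)$ is $\sum_\sigma\sigma\beta$.

\item[(C)] \emph{The reciprocity map} (\cite{Kato80}). It is compatible with
isomorphisms of $d$-dimensional local fields, and $\Upsilon_\Na(\beta)$
restricts to $\Upsilon_\Ma(N_{\Na/\Ma}\beta)$. It is normalized, as in
\cite{Florez2}, so that $\Upsilon_\Ka\{T,\xi\}$ is the Frobenius on $K^{nr}$
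for every uniformizer $\xi$ of $K$.

\item[(D)] \emph{The different} (\cite[Appendix]{MR}, \cite[\S10]{Kunz}).
For a finite extension $\Na/\Ma$, the ring $\OO_\Na$ is the quotient of a
localization of some $\OO_\Ma[X_1,\dots,X_\nu]$ by $\nu$ polynomials $p_i$,
and $\det[\partial p_i/\partial X_j]$ generates $D(\Na/\Ma)$.
\end{enumerate}

We note three consequences. By (A) and the transitivity of the different,
\begin{equation}\label{trace}
\GT_{\Ma/K}\big(e_1D(\Ma/\Ka_m)^{-1}\big)\subset\pi^mC
\qquad(\Ma\supset\Ka_m).
\end{equation}
Since $p$ is odd, $p^{i-2}/i!$ is a $p$-adic integer for $i\geq2$. Hence
\begin{equation}\label{firstorder}
l(y)\equiv\log(1+y)\equiv\exp(y)-1\equiv y\pmod{y^2}
\qquad(y\in p\OO_\Ma).
\end{equation}
Finally, define $\langle\alpha,x\rangle_{\Ma,m}\in C/\pi^mC$ by
$(\alpha,x)_{\Ma,m}=[\langle\alpha,x\rangle_{\Ma,m}](e_m)$. This is additive
in $\alpha$ and $C$-linear in $x\in F(\mu_\Ma)$. If $\Ma\supset\Ka_s$,
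$t\geq s$ and $\Na=\Ma_t$, then (C) gives
\begin{equation}\label{level}
\big\langle\beta,[\pi^{t-s}](x)\big\rangle_{\Na,t}
=\pi^{t-s}\big\langle N_{\Na/\Ma}(\beta),x\big\rangle_{\Ma,s}
\qquad(\beta\in K_d(\Na),\ x\in\mu_\Ma),
\end{equation}
because the same $z$ computes both sides.

\section{Logarithmic differentials and logarithmic derivatives}
\label{derivatives}

In this section we construct $QL_s$ and show that it turns norms into
traces. Class field theory plays no role here.

\subsection{The module $\Omega_\Ma$}

In the $\OO_\Ma$-module $\OO_\Ma\otimes_{\mathbb Z}\Ma^*$ write
$\dlog a=1\otimes a$. For $a\in\OO_\Ma$ write $\dd a=a\otimes a$, with
$\dd0=0$. Impose the relations which say that $a\mapsto\dd a$ is $C$-linear,
and let $\Omega_\Ma$ be the $p$-adic completion of the quotient. This is the
usual module of logarithmic differentials, and it is functorial in $\Ma$.

The Leibniz rule for $\dd$ is automatic. Let $\gamma$ be a uniformizer of
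$\Ma$. Since $\Ma^*=\OO_\Ma^*\times\gamma^{\mathbb Z}$, we obtain
$\Omega_\Ma$ from the completed K\"ahler module $\hat\Omega_C(\OO_\Ma)$ by
adding one generator $\dlog\gamma$ and one relation
$\gamma\dlog\gamma=\dd\gamma$. In particular $\Omega_\Ma$ is generated by
$d$ elements, namely $\dlog\gamma$ and the differentials of lifts of a
$p$-basis of the residue field. Recall also that $\hat\Omega_C(\OO_\Ka)$ is
free on $\dd T_1,\dots,\dd T_{d-1}$.

Put $\Omega^d_\Ma=\bigwedge^d\Omega_\Ma$. There is a homomorphism
\[
\dlog:K_d(\Ma)\to\Omega_\Ma^d,\qquad
\{a_1,\dots,a_d\}\mapsto\dlog a_1\wedge\dots\wedge\dlog a_d .
\]
Indeed, for integral $a\neq0,1$ we have $a\dlog a+(1-a)\dlog(1-a)=0$, and
one of $a$, $1-a$ is a unit. So $\dlog a\wedge\dlog(1-a)=0$. For
nonintegral $a$, use $1-a=-a(1-a^{-1})$. We abbreviate
$\dlog T_1\wedge\dots\wedge\dlog T_{d-1}$ to $\dlog T$.

For $x\in\mu_\Ma$ let $w(x)=l'(x)\,\dd x$. By the chain rule,
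$w:F(\mu_\Ma)\to\Omega_\Ma$ is $C$-linear. Following Kolyvagin \cite{Koly}
and Fontaine \cite{Fontaine}, we consider the differentials $w_m=w(e_m)$.

For the rest of this subsection and the next, let $\Ma\supset\Ka_m$ and put
\[
\hh=\hh_{\Ma,m}=\gamma\,D(\Ma/\Ka_m).
\]

\begin{defin}
A \emph{frame} is a free $\OO_\Ma$-module $E$ of rank $d$, together with a
surjection $E\to\Omega_\Ma$ and lifts $\epsilon_1,\dots,\epsilon_d\in E$ of
$\dlog T_1,\dots,\dlog T_{d-1},w_m$, such that
$\epsilon_1\wedge\dots\wedge\epsilon_d$ generates $\hh\bigwedge^dE$.
\end{defin}

\begin{lemma}\label{frame}
A frame exists. The annihilator of $w_m$ is $\delta_m\OO_\Ma$, and
$\dlog T_1,\dots,\dlog T_{d-1}$ is a basis of $\Omega_\Ma\otimes\Ma$.
\end{lemma}

\begin{proof}
Apply (D) to $\Ma/\Ka_m$. Together with (A), it shows that $\Omega_\Ma$ is
presented by the generators
\[
\dlog T_1,\dots,\dlog T_{d-1},\ w_m,\quad
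\dd X_1,\dots,\dd X_\nu,\ \dlog\gamma
\]
and the relations $\dd p_i=0$, $\gamma\dlog\gamma=\dd\gamma$ and
$\delta_mw_m=0$. Omit the last relation, call the resulting module $E$, and
call its first $d$ generators $\epsilon_i$. Then
$\Omega_\Ma=E/\OO_\Ma\delta_m\epsilon_d$. By Nakayama's lemma $E$, like
$\Omega_\Ma$, is generated by $d$ elements. Its rank is at least
$(d+\nu+1)-(\nu+1)=d$, so it is free of rank $d$.

The quotient $E/\sum\OO_\Ma\epsilon_i$ is presented by a square block
triangular matrix with determinant $\gamma\det[\partial p_i/\partial X_j]$.
Hence it has the same length as $\OO_\Ma/\hh$, and $E$ is a frame. In
particular the $\epsilon_i$ form a basis of $E\otimes\Ma$. The other two
assertions now follow from $\Omega_\Ma=E/\OO_\Ma\delta_m\epsilon_d$.
\end{proof}

\subsection{The logarithmic derivatives $QL_m$}

For $\omega_1,\dots,\omega_{d-1}\in\Omega_\Ma$ let
$\Delta(\omega_1,\dots,\omega_{d-1})\in\Ma$ be their determinant in the
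basis $(\dlog T_i)$ of $\Omega_\Ma\otimes\Ma$. If $x_i$ lifts $\omega_i$ to
a frame, this is the determinant of $x_1,\dots,x_{d-1},\epsilon_d$ in the
basis $(\epsilon_i)$, so it lies in $\hh^{-1}$. Therefore each $h\in\hh$
defines an $\OO_\Ma$-linear map $\iota_h:\Omega^d_\Ma\to\Omega_\Ma$,
\[
\iota_h(\omega_1\wedge\dots\wedge\omega_d)
=\sum_{j=1}^d(-1)^{d-j}\,
h\Delta(\omega_1,\dots,\widehat{\omega_j},\dots,\omega_d)\,\omega_j .
\]
No frame appears in this formula.

Let $\alpha\in K_d(\Ma)$. Choose a frame $E$ and a lift of $\dlog\alpha$ to
$\bigwedge^dE$. Write the lift as
$b\,\epsilon_1\wedge\dots\wedge\epsilon_d$ with $b\in\hh^{-1}$. Then, for
all $h\in\hh$,
\begin{align}
h\dlog\alpha&=hb\,\dlog T\wedge w_m,\label{top}\\
\iota_h(\dlog\alpha)&=hb\,w_m.\label{cramer}
\end{align}
The first identity is clear. The second is Cramer's rule
\[
\det(x_1,\dots,x_d)\,\epsilon_d=\sum_{j=1}^d(-1)^{d-j}
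\det(x_1,\dots,\widehat{x_j},\dots,x_d,\epsilon_d)\,x_j\qquad(x_j\in E),
\]
multiplied by $h$, projected to $\Omega_\Ma$ and extended by linearity.

\begin{defin}\label{defQL}
The \emph{logarithmic derivative} of $\alpha$ is
\[
QL_m(\alpha)=\pi^{-m}b\ \in\ \pi^{-m}\hh^{-1}\big/(e_1\hh)^{-1}.
\]
\end{defin}

This class is independent of all choices. Indeed, if $h$ generates $\hh$,
then \eqref{cramer} and Lemma \ref{frame} determine $hb$ modulo $\delta_m$.
Clearly $QL_m$ is a homomorphism. We also write $QL_m(\alpha)$ for any
representative of the class; \eqref{top} and \eqref{cramer} hold with
$b=\pi^mQL_m(\alpha)$ for each of them.

We now compare this with the definition in \cite[\S2.2]{Florez2}. The target
there is written in terms of $P_\Ma=(e_1D(\Ma/\Ka))^{-1}$. (The different is
taken there with respect to $\GT_{\Ma/K}$. It equals $D(\Ma/\Ka)$, because
$\OO_\Ka$ is its own dual under $\GT_{\Ka/K}$.) By (A), the two targets
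agree:
\begin{equation}\label{ideals}
\pi^{-m}\hh^{-1}=\frac1\gamma P_\Ma,\qquad
(e_1\hh)^{-1}=\frac{\pi^m}{e_1\gamma}P_\Ma .
\end{equation}

Suppose that $T_1,\dots,T_{d-1},T_d=\gamma$ is a system of local
uniformizers of $\Ma$. Let $M_{(0)}$ be the maximal unramified extension of
$K$ in $\Ma$, so that $\Ma$ is totally ramified over
$\Ma_{(0)}=M_{(0)}\TT$. For $a\in\OO_\Ma$ choose
$g\in\OO_{\Ma_{(0)}}[X]$ with $a=g(\gamma)$, taking $g=X$ for $a=\gamma$.
Put $\partial a/\partial T_d=g'(\gamma)$, and define
$\partial a/\partial T_j$ for $j<d$ by differentiating the coefficients of
$g$. As in \cite{Florez2}, formula \eqref{jacobian} is applied to symbols
whose entries are units or $\gamma$, and is extended by multilinearity.

\begin{prop}\label{explicit}
In this situation $QL_m$ is given by \eqref{jacobian}, with $s=m$.
\end{prop}

\begin{proof}
Write $e_m=g(\gamma)$. We first check, as in \cite[\S2.1]{Florez2}, that
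$g'(\gamma)$ generates $D(\Ma/\Ka_m)$. The field $\Ma_{(0)}(e_m)$ is
unramified over $\Ka_m$, and the minimal polynomial $P$ of $\gamma$ over it
is Eisenstein. Since $\pi\mid g(0)$, the constant term of $g(X)-e_m$ is a
uniformizer of this field. Hence $g-e_m=PU$ with $U$ integral and $U(0)$ a
unit, and $g'(\gamma)$ is a unit times $P'(\gamma)$, as required.

Map the standard basis of $E=\OO_\Ma^d$ to $\dlog T_1,\dots,\dlog T_d$. Then
$\dd a$ lifts to the vector $(T_j\,\partial a/\partial T_j)_j$. Let
$\epsilon_1,\dots,\epsilon_{d-1}$ be the first $d-1$ basis vectors and let
$\epsilon_d=l'(e_m)(T_j\,\partial e_m/\partial T_j)_j$. Their determinant is
$l'(e_m)\,\gamma\,g'(\gamma)$, so we have a frame. For
$\alpha=\{a_1,\dots,a_d\}$ it gives
\[
b=\det\Big[\frac{T_j}{a_i}\frac{\partial a_i}{\partial T_j}\Big]\Big/
\big(l'(e_m)\,\gamma\,g'(\gamma)\big),
\]
which is \eqref{jacobian}.
\end{proof}

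\begin{remark}\label{fierce}
The hypothesis of Proposition \ref{explicit} need not persist in the tower.
Let $d=2$ and $\La=\Ka_1(a)$ with $a^q=e_1T_1$. Then $T_1,a$ is a system of
local uniformizers of $\La$, but in the residue field of $\La_2$ we have
$T_1=(a/e_2)^q$. We make no further use of this hypothesis.
\end{remark}

\subsection{Compatibility with norms}

\begin{prop}\label{descent}
Suppose that $\Ma\cap K_\infty=K_s$, and let $\Na=\Ma_t$ with $t\geq s$.
Then $\hh_{\Ma,s}\subset\hh_{\Na,t}$, and for all $\beta\in K_d(\Na)$
\[
QL_s\big(N_{\Na/\Ma}(\beta)\big)\equiv\Tr_{\Na/\Ma}\big(QL_t(\beta)\big)
\pmod{(e_1\hh_{\Ma,s})^{-1}}.
\]
\end{prop}

\begin{proof}
We have $\Gal(\Na/\Ma)\cong\Gal(K_t/K_s)$. Thus
$\Na=\Ma\otimes_{\Ka_s}\Ka_t$, and the conjugates of $e_t$ over $\Ma$ are
the points $e_t\oplus z$ with $z\in\kappa_{t-s}$. Let $h$ generate
$\hh_{\Ma,s}$. We claim that
\begin{equation}\label{order}
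h\,\hh_{\Na,t}^{-1}\subset\OO_\Ma[e_t].
\end{equation}
Let $(a_i)$ be a basis of $\OO_\Ma$ over $\OO_{\Ka_s}$, and let
$a_i^*\in D(\Ma/\Ka_s)^{-1}$ be the dual basis for the trace. These are also
dual bases of $\Na/\Ka_t$. If $b\in\hh_{\Na,t}^{-1}$ and $\gamma$ is a
uniformizer of $\Ma$, then $\gamma b\in D(\Na/\Ka_t)^{-1}$. So the
coefficients in $\gamma b=\sum\Tr_{\Na/\Ka_t}(\gamma ba_i)\,a_i^*$ lie in
$\OO_{\Ka_t}=\OO_\Ka[e_t]$. This proves \eqref{order}, and in particular
$h\in\hh_{\Na,t}$.

Now let $\alpha=N_{\Na/\Ma}(\beta)$ and $b=\pi^tQL_t(\beta)$. Write
$hb=H(e_t)$ with $H\in\OO_\Ma[X]$. By its defining formula, $\iota_h$
commutes with $\Gal(\Na/\Ma)$ and with passage from $\Ma$ to $\Na$. Apply it
to the identity $\dlog\alpha=\sum_\sigma\sigma(\dlog\beta)$ given by (B).
Using \eqref{cramer} over both fields, and $w_s=\pi^{t-s}w_t$, we obtain in
$\Omega_\Na$
\begin{align*}
h\pi^tQL_s(\alpha)\,w_t
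&=\sum_{z\in\kappa_{t-s}}H(e_t\oplus z)\,\big(w_t+w(z)\big)\\
&=h\Tr_{\Na/\Ma}(b)\,w_t+\sum_{z\in\kappa_{t-s}}H(e_t\oplus z)\,l'(z)\,\dd z .
\end{align*}
The last sum vanishes. Indeed, $\prod_z(1-zZ)$ lies in $C[Z]$. Applying
$\dd$ to its coefficients and dividing by the product gives
$\sum_z\dd z/(1-zZ)=0$ in $\Omega_\Na[[Z]]$. That is, $\sum_zz^i\,\dd z=0$
for all $i\geq0$, and this suffices because
$H(e_t\oplus X)\,l'(X)\in\OO_\Na[[X]]$.

Hence $h\pi^t\big(QL_s(\alpha)-\Tr_{\Na/\Ma}QL_t(\beta)\big)$ annihilates
$w_t$. By Lemma \ref{frame} it is divisible by $\pi^t/e_1$, which is the
assertion.
\end{proof}

\section{A generalized Artin-Hasse formula}\label{artinhasse}

\subsection{The action on torsion points}

For $\alpha\in K_d(\Ma)$ let $\chi_\Ma(\alpha)\in C^*$ be the unit by which
$\Upsilon_\Ma(\alpha)$ acts on $\bigcup_m\kappa_m$.

\begin{prop}\label{character}
For all $u\in p\OO_\Ma$ we have
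$\chi_\Ma\{T,\exp u\}=\exp(-\GT_{\Ma/K}(u))$.
\end{prop}

\begin{proof}
The norm of $\{T,\exp u\}$ to $\Ka$ is $\{T,\exp\Tr_{\Ma/\Ka}(u)\}$, so by
(C) we may assume that $\Ma=\Ka$. Denote the left-hand side by $\rho(u)$.
Then $\rho:p\OO_\Ka\to C^*$ is a homomorphism.

Fix $j$. Let $\varphi:\Ka\to\Ka$ be the substitution $T_j\mapsto T_j^2$. Let
$\psi$ be its left inverse, which deletes the odd powers of $T_j$ and
replaces $T_j^{2i}$ by $T_j^i$. The field $\Ka$ is quadratic over
$\varphi(\Ka)$, with trace $2\varphi\psi$. By (B) and (C),
\[
\rho(2u)=\chi_\Ka\{\varphi T,\exp u\}
=\chi_{\varphi(\Ka)}\{\varphi T,\varphi\exp(2\psi u)\}=\rho(2\psi u).
\]
As $2$ is a unit, $\rho$ is trivial on $(1-\psi)(p\OO_\Ka)$.

Suppose that $u$ involves only $T_1,\dots,T_j$. Split it as $u_-+u_0+u_+$
according to the sign of the exponent of $T_j$. Then
\[
u-u_0=(1-\psi)\Big(\sum_{i\geq0}\psi^iu_--\sum_{i\geq1}\varphi^iu_+\Big).
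\]
The first series converges $p$-adically, and in the second each power of
$T_j$ occurs only finitely often. Thus $\rho(u)=\rho(u_0)$. Taking
$j=d-1,\dots,1$ in turn, we reduce to the case $u\in pC$.

Let $\xi$ be any uniformizer of $K$. By (A), (B) and (C),
$\Upsilon_\Ka\{T,\xi\}$ is trivial on the Lubin-Tate tower of $\xi$ and is
the Frobenius on $K^{nr}$. So it restricts to $\theta_K(\xi)$ on $K^{ab}$.
Since the uniformizers generate $K^*$, it follows that
$\Upsilon_\Ka\{T,a\}$ restricts to $\theta_K(a)$ for all $a\in K^*$. Hence
$\rho(u)=\exp(u)^{-1}$ for $u\in pC$.
\end{proof}

\subsection{The pairing with $e_t$}

We need only the following first-order form of the Artin-Hasse formula
(compare \cite[\S3]{Florez2}).

\begin{coro}\label{AHformula}
Let $\Na\supset\Ka_t$, and let $y\in p\OO_\Na$ satisfy $\pi^{t+1}\mid y^2$.
Then
\[
\big\langle\{T,1+y\},e_t\big\rangle_{\Na,t}\equiv-\pi^{-t}\,\GT_{\Na/K}(y)
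\pmod{\pi^t}.
\]
\end{coro}

\begin{proof}
Let $c=\GT_{\Na/K}(\log(1+y))\in pC$. By \eqref{trace} we have
$\GT_{\Na/K}(\pi\OO_\Na)\subset\pi^tC$. So $\pi^t\mid c$, and
\eqref{firstorder} gives
\[
\exp(-c)-1\equiv-c\equiv-\GT_{\Na/K}(y)\pmod{\pi^{2t}}.
\]
By Proposition \ref{character},
$(\{T,1+y\},e_t)_{\Na,t}=[\exp(-c)-1](e_{2t})$, and the result follows.
\end{proof}

\section{The generalized Kolyvagin formulas}\label{formulas}

There is an isomorphism over $C$, with linear term $X$, from $F$ to the
Lubin-Tate group of $\pi X+X^q$. Transporting $x$ and the $e_m$ along it
changes none of $v(x)$, $l(x)$, $\langle\alpha,x\rangle$, $w_m$ and $QL_m$.
So in the proofs below we may assume that $f=\pi X+X^q$. Then, for
$\Na\supset\Ka_t$,
\begin{equation}\label{steinberg}
\big\langle\{\eta,a\},a\big\rangle_{\Na,t}=0
\qquad(\eta\in K_{d-1}(\Na),\ 0\neq a\in\mu_\Na).
\end{equation}
Indeed, $[\pi^t](X)-a$ is monic of odd degree, so $a$ is the product of its
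roots. All the roots generate the same field $\Na(z)$. Hence $a$, and with
it $\{\eta,a\}$, is a norm from $\Na(z)$, and (C) applies.

\subsection{The formula for small arguments}

\begin{prop}\label{small}
Let $k\geq v(p)$ be an integer, $t=2k-1$ and $\Na\supset\Ka_t$. For all
$\beta\in K_d(\Na)$ and all $x\in\pi^k\hh_{\Na,t}$,
\[
\langle\beta,x\rangle_{\Na,t}\equiv\GT_{\Na/K}\big(QL_t(\beta)\,l(x)\big)
\pmod{\pi^t}.
\]
\end{prop}

\begin{proof}
We drop the subscripts on the pairing and put $I=\pi^k\OO_\Na$. By (A),
$I^2=\pi^{t+1}\OO_\Na=[\pi^t](\pi\OO_\Na)$. So $\langle\beta,y\rangle$
depends only on $y$ modulo $I^2$. On $I/I^2$ the operations of $F$ are the
ordinary ones. Therefore $\langle\beta,\cdot\,\rangle$ defines an element of
\[
W=\operatorname{Hom}_C(I/I^2,\,C/\pi^tC).
\]
This is an $\OO_\Na$-module under $(a\lambda)(y)=\lambda(ay)$, and
$\pi^kW=0$.

\emph{Step 1: the pairing factors through $\Omega_\Na^d$.} The rule
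$(a_1,\dots,a_d)\mapsto\langle\{a_1,\dots,a_d\},\cdot\,\rangle$ is a
homomorphism in each variable. It is alternating, because $2\{a,a\}=0$ and
$p$ is odd. So it defines an $\OO_\Na$-linear map
$\bigwedge^d(\OO_\Na\otimes\Na^*)\to W$. Let $\eta=\{a_1,\dots,a_{d-1}\}$.
For nonzero $a\in\OO_\Na$ and $y\in I$, relation \eqref{steinberg} applied
to $ay$ reads
\[
\big\langle\{\eta,a\},ay\big\rangle=-\big\langle\{\eta,y\},ay\big\rangle .
\]
The left-hand side is the value at $y$ of the image of
$\dlog a_1\wedge\dots\wedge\dlog a_{d-1}\wedge\dd a$. The right-hand side is
a $C$-linear function of $a\in\OO_\Na$. Thus our map respects the relations
defining $\Omega_\Na$. Since $\pi^kW=0$, it extends to the completion. We
obtain an $\OO_\Na$-linear map
\[
\Lambda:\Omega_\Na^d\to W,\qquad
\Lambda(\dlog\beta)(y)=\langle\beta,y\rangle .
\]

\emph{Step 2: the value of $\Lambda$ at $\dlog T\wedge w_t$.} Let $y\in I$.
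Since $(X+Y)\ominus X\equiv l'(X)Y\pmod{Y^2}$, we have
$e_t(1+y)=e_t\oplus y_1$ with $y_1\equiv l'(e_t)e_ty\pmod{I^2}$. Apply
\eqref{steinberg} to $e_t(1+y)$ and to $e_t$, and subtract:
\[
\big\langle\{T,e_t\},y_1\big\rangle
+\big\langle\{T,1+y\},e_t\big\rangle
+\big\langle\{T,1+y\},y_1\big\rangle=0 .
\]
The first term is $\Lambda(\dlog T\wedge w_t)(y)$. The second is given by
Corollary \ref{AHformula}. The third is zero by Step 1, because
$\dlog(1+y)=(1+y)^{-1}\dd y$ lies in $\pi^k\Omega_\Na$. Hence
\[
\Lambda(\dlog T\wedge w_t)(y)=\pi^{-t}\,\GT_{\Na/K}(y)\qquad(y\in I).
\]

\emph{Step 3: conclusion.} By \eqref{firstorder}, $l(x)\equiv x\pmod{I^2}$
and $l(x)=hy$ for some $h\in\hh_{\Na,t}$ and $y\in I$. With
$b=\pi^tQL_t(\beta)$, identity \eqref{top} and Step 2 give
\[
\langle\beta,x\rangle=\Lambda(h\dlog\beta)(y)
=\Lambda(\dlog T\wedge w_t)(hby)
=\GT_{\Na/K}\big(QL_t(\beta)\,l(x)\big).\qedhere
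\]
\end{proof}

\subsection{The main theorem}

We first descend to level $s$. For $\Ma=\Ka_s$ the next result is
\cite[Theorem 5.1.1]{Florez2}.

\begin{prop}\label{levels}
Suppose that $\Ma\cap K_\infty=K_s$, and let $\gamma$ be a uniformizer of
$\Ma$. Let $y\in e_1^2\gamma\,\OO_\Ma$. Then
\begin{equation}\label{error}
\GT_{\Ma/K}\big((e_1\hh_{\Ma,s})^{-1}\,l(y)\big)\subset\pi^sC,
\end{equation}
and for all $\alpha\in K_d(\Ma)'$
\[
\langle\alpha,y\rangle_{\Ma,s}\equiv\GT_{\Ma/K}\big(QL_s(\alpha)\,l(y)\big)
\pmod{\pi^s}.
\]
\end{prop}

\begin{proof}
By (A) we have $v(l(y))=v(y)$, so \eqref{error} follows from \eqref{trace}.

Let $t=2k-1\geq s$ and $\Na=\Ma_t$. The element $x=[\pi^{t-s}](y)$ has
valuation $t-s+v(y)$. So we can choose $k\geq v(p)$ large enough that
$x\in\pi^k\hh_{\Ma,s}$, and this ideal lies in $\pi^k\hh_{\Na,t}$ by
Proposition \ref{descent}. Write $\alpha=N_{\Na/\Ma}(\beta)$. By
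\eqref{level} and Proposition \ref{small},
\[
\pi^{t-s}\langle\alpha,y\rangle_{\Ma,s}=\langle\beta,x\rangle_{\Na,t}
\equiv\pi^{t-s}\,\GT_{\Ma/K}\big(\Tr_{\Na/\Ma}(QL_t(\beta))\,l(y)\big)
\pmod{\pi^t}.
\]
Divide by $\pi^{t-s}$. By Proposition \ref{descent} and \eqref{error}, we
may then replace $\Tr_{\Na/\Ma}(QL_t(\beta))$ by $QL_s(\alpha)$.
\end{proof}

We can now prove Fl\'orez's theorem in its precise form. Let $\gamma_s$ be a
uniformizer of $\La_s$, let $P_s=P_{\La_s}$, and put
\[
R_\La=\{\,a\in\La:\ \GT_{\La/K}(a\,l(x))\in C
\text{ for all }x\in F(\mu_\La)\,\}.
\]

\begin{thm}\label{main}
Let $\La\supset\Ka_n$, let $r$ and $r'$ be as in Section \ref{results}, and
let $s\geq\max\{r',\,n+r+\log_qe(\La/\Ka_r)\}$. Then
\[
\Tr_{\La_s/\La}\Big(\frac{\pi^s}{e_1\gamma_s}P_s\Big)\subset\pi^nR_\La ,
\]
so that $\Tr_{\La_s/\La}\circ\,QL_s$ is a well-defined homomorphism to
$\La/\pi^nR_\La$. For all $\alpha\in K_d(\La_s)'$ and all
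$x\in F(\mu_\La)$,
\[
\big(N_{\La_s/\La}(\alpha),x\big)_{\La,n}
=\big[\,\GT_{\La/K}\big(\Tr_{\La_s/\La}(QL_s(\alpha))\,l(x)\big)\big](e_n).
\]
\end{thm}

\begin{proof}
We check that Proposition \ref{levels} applies to $\Ma=\La_s$ and
$y=[\pi^{s-n}](x)$.

Restriction identifies $\Gal(\La K_\infty/\La)$ with
$\Gal(K_\infty/\La\cap K_\infty)$, which contains $\Gal(K_\infty/K_s)$
because $s\geq r'$. So it identifies $\Gal(\La K_\infty/\La_s)$ with
$\Gal(K_\infty/K_s)$. This means that $\La_s\cap K_\infty=K_s$.

The other bound on $s$ gives
\[
e(\La/\Ka)=(q-1)\,q^{r-1}e(\La/\Ka_r)\leq(q-1)\,q^{s-n-1},
\]
and so $v(x)\geq q^{1-(s-n)}v(e_1)$. If $0<c\leq v(e_1)$ and $v(a)\geq c$,
then $v(f(a))\geq\min\{qc,1+c\}=qc$. Applying this $s-n$ times, we find
\[
v(y)\geq q\,v(e_1)\geq3\,v(e_1)\geq v(e_1^2\gamma_s).
\]

Thus Proposition \ref{levels} applies. Since $l(y)=\pi^{s-n}l(x)$, the first
assertion follows from \eqref{error} and \eqref{ideals}. For the second,
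\eqref{level} gives
\[
\pi^{s-n}\big\langle N_{\La_s/\La}(\alpha),x\big\rangle_{\La,n}
=\langle\alpha,y\rangle_{\La_s,s}
\equiv\pi^{s-n}\,\GT_{\La_s/K}\big(QL_s(\alpha)\,l(x)\big)\pmod{\pi^s},
\]
and it remains to divide by $\pi^{s-n}$.
\end{proof}

\end{document}
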